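\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tolaw}{\stackrel{law}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Short Proof of the Small Scale CLT\\
for the Nodal Length of Monochromatic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dierickx, Nourdin, Peccati and Rossi obtained exact variance asymptotics
and a Central Limit Theorem for the nodal length of a pullback
monochromatic random wave of parameter $\lambda$, on a surface without
conjugate points, in discs of radius up to about $(\log\lambda)^{1/25}$.
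We give a short proof from the same two external results: Keeler's
covariance estimate and the CLT for Berry's planar wave. Up to a
negligible boundary term, the nodal length is the integral of a
square-integrable function of the field and of its first two derivatives.
After one cutoff, Gaussian interpolation compares this integral with its
counterpart for Berry's wave. The argument covers all diverging radii
$o((\log\lambda)^{1/6})$, and applies to arithmetic random waves as well.
\end{abstract}

\section{Introduction}

Let $\phi_\lambda$ be the {\bf monochromatic random wave} of parameter
$\lambda$ on a closed surface $(\M,g)$ without conjugate points
(definitions are in \S\ref{ss:overview}). Magnified by a factor $\lambda$
around a point, $\phi_\lambda$ resembles {\bf Berry's random wave}.
Dierickx, Nourdin, Peccati and Rossi \cite{DNPR} showed that the
resemblance extends to the fluctuations of the {\bf nodal length} in a
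disc of slowly growing radius $r_\lambda$. The purpose of this paper is
to give a simpler proof of their Central Limit Theorem (CLT).

\medskip

The result we prove, Theorem \ref{t:main}, has all the conclusions of
theirs, under the weaker hypothesis $r_\lambda=o((\log\lambda)^{1/6})$.
As in \cite{DNPR}, the starting points are the CLT for Berry's wave
\cite{NPR} and a rate of convergence for covariances \cite{Kee}, and the
problem is to pass from close covariances to close nodal statistics. We
do this with two tools: (i) a {\bf closed formula} for the nodal length,
due to Angst and Poly \cite{AP}, and (ii) the {\bf Gaussian
interpolation} familiar from the inequalities of Slepian and Kahane.
Both are proved below in the form we need.

\medskip

Three observations make these tools sufficient. The boundary term in the
closed formula is at most $2\pi r$, whereas the standard deviation of the
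nodal length has order $r\sqrt{\log r}$, so this term can be dropped. The
integrand is square-integrable, so errors are controlled in $L^2$ by
Minkowski's inequality and the law of the field at \emph{one} point.
Finally, a single cutoff in the value of the field removes both the jump
and the singularity of the integrand.

\medskip

The closest earlier argument we know is that of Beliaev and Hegde
\cite{BH}, who apply the divergence theorem to $\nabla u/|\nabla u|$ in
order to compare the nodal volumes of two coupled stationary fields.
Their estimate is in $L^1$: their integrand, the curvature of the level
sets, is not square-integrable in the plane. Among related works, we
mention \cite{Jub} for closed formulae on manifolds, \cite{CH} for laws
of large numbers for pullback waves, and \cite{ST} for recent bounds on
the variance of the nodal volume of $\phi_\lambda$ on the whole of $\M$.

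\medskip

Throughout, $B_r\subset\R^2$ is the closed disc of radius $r$ about the
origin, $|\cdot|$ is the Euclidean norm of a vector or a matrix, and
$\|X\|_2:=\E[|X|^2]^{1/2}$. The letter $c$ stands for absolute constants,
which may change from line to line. A \emph{smooth field} is a centred
real Gaussian field on $\R^2$ with $C^\infty$ sample paths.

\subsection{Overview and main results}\label{ss:overview}

Let $(f_j)_{j\ge0}$ be a real orthonormal basis of $L^2(\M)$ with
$\Delta_gf_j=-\lambda_j^2f_j$, $\lambda_j\geq 0$, and let $(a_j)$ be
independent standard Gaussian variables. Set
\[
\phi_\lambda:=\frac1{\sqrt{d_\lambda}}
\sum_{\lambda_j\in[\lambda,\lambda+1]}a_jf_j ,
\]
where $d_\lambda$ is the number of terms. Given $x_0\in\M$, identify
$T_{x_0}\M$ isometrically with $\R^2$. The {\bf pullback wave} at $x_0$
is the smooth field
\[
\phi_\lambda^{x_0}(x):=\phi_\lambda\big(\exp_{x_0}(x/\lambda)\big),
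\qquad x\in\R^2 .
\]
Berry's wave is the smooth field $b$ with $\E[b(x)b(y)]=J_0(|x-y|)$,
where $J_0$ is the Bessel function of order zero. For a function $u$ on
$\R^2$ and $r>1$, write
\[
L(u;r):=\mathcal H^1\big(u^{-1}(0)\cap B_r\big),\qquad
m_r:=\frac{\pi r^2}{2\sqrt2},\qquad
\sigma_r^2:=\frac{r^2\log r}{256}.
\]
The following is \cite[Theorem 1.1]{NPR} for the unit disc, after
rescaling. The variance had been predicted by Berry \cite{Berry}.

\begin{theorem}[\bf See \cite{NPR}]\label{t:npr}
One has $\E[L(b;r)]=m_r$ and, as $r\to\infty$,
\[
\Var\big(L(b;r)\big)\sim\sigma_r^2,\qquad
\frac{L(b;r)-m_r}{\sigma_r}\tolaw\mathcal N(0,1).
\]
\end{theorem}

Here is the corresponding statement on surfaces.

\begin{theorem}[\bf Small scale CLT]\label{t:main}
Let $(\M,g)$ be a smooth compact Riemannian surface with no boundary and
no conjugate points, and let $x_0\in\M$. Suppose that
\begin{equation}\label{e:range}
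r_\lambda\to\infty\quad\text{and}\quad r_\lambda^6=o(\log\lambda),
\qquad\lambda\to\infty .
\end{equation}
Then
\[
\E\big[L(\phi_\lambda^{x_0};r_\lambda)\big]
\sim\frac{\pi r_\lambda^2}{2\sqrt2},\qquad
\Var\big(L(\phi_\lambda^{x_0};r_\lambda)\big)
\sim\frac{r_\lambda^2\log r_\lambda}{256},
\]
and
\[
\frac{L(\phi_\lambda^{x_0};r_\lambda)-\E[L(\phi_\lambda^{x_0};r_\lambda)]}
{\Var(L(\phi_\lambda^{x_0};r_\lambda))^{1/2}}\tolaw\mathcal N(0,1).
\]
\end{theorem}

The surface enters the proof only through the size of
\[
\eta(u;r):=\max_{|\alpha|,|\beta|\le2}\ \sup_{x,y\in B_r}
\Big|\E\big[\partial^\alpha u(x)\,\partial^\beta u(y)\big]
-\E\big[\partial^\alpha b(x)\,\partial^\beta b(y)\big]\Big|,
\]
where $u$ is a suitable multiple of $\phi_\lambda^{x_0}$. We shall in
fact prove the following statement, which assumes neither stationarity
nor an eigenvalue equation.

\begin{theorem}[\bf Transfer principle]\label{t:transfer}
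Let $u_n$ be smooth fields, and let $r_n\to\infty$ satisfy
$r_n^6\,\eta(u_n;r_n)\to0$. Then $(L(u_n;r_n)-m_{r_n})/\sigma_{r_n}$
converges in law to $\mathcal N(0,1)$, its mean tends to $0$, and its
second moment tends to $1$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The hypothesis of \cite[Theorem 1.5]{DNPR} is that
$r_\lambda\to\infty$ and
$r_\lambda^{25}/(\log r_\lambda)^4=o(\log\lambda)$. It implies
\eqref{e:range}, so Theorem \ref{t:main} contains that theorem. We do not
claim that the exponent $6$ is optimal.

\item[(b)] The proof in \cite{DNPR} first couples the two fields in
$C^1(B_r)$, using eigenvalue bounds for covariance operators, estimates
on their square roots, and Sobolev embedding. It then divides pairs of
small squares into singular and non-singular ones, bounds the Kac--Rice
density near the diagonal, and compares three two-point Kac--Rice
integrals. None of these steps is used here.
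\end{itemize}
\end{remark}

\subsection{The case of arithmetic random waves}

Let $S$ be the set of positive integers that are sums of two squares.
For $n\in S$, let $\mu_n$ be the uniform probability on
$\{\xi/\sqrt n:\xi\in\mathbb Z^2,\ |\xi|^2=n\}$. The {\bf arithmetic
random wave} $T_n$ is the centred Gaussian field on $\R^2/\mathbb Z^2$
with covariance
$\int e^{2\pi i\sqrt n\langle\omega,x-y\rangle}\mu_n(d\omega)$. Denote by
$\mathcal L_n(R)$ its nodal length in a disc of radius $R/\sqrt n$.

\begin{theorem}\label{t:arw}
Let $0<\rho<\frac12\log\frac\pi2$. There is a subset $S'$ of density one
in $S$ such that, if $R_n\to\infty$ and $R_n=o((\log n)^{\rho/7})$, then,
as $n\to\infty$ in $S'$,
\[
\Var\big(\mathcal L_n(R_n)\big)\sim\frac{R_n^2\log R_n}{256\,n},\qquad
\frac{\mathcal L_n(R_n)-\E[\mathcal L_n(R_n)]}
{\Var(\mathcal L_n(R_n))^{1/2}}\tolaw\mathcal N(0,1).
\]
\end{theorem}

The range in \cite[Theorem 1.9]{DNPR} is $R_n=O((\log n)^{\rho/9})$. A
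comparable result was found independently by Sartori \cite{Sar}.

\subsection{Plan}

Section \ref{s:estimates} states Keeler's estimate and the interpolation
inequality. Theorems \ref{t:transfer} and \ref{t:main} are proved in
\S\ref{s:proof}, the interpolation inequality in \S\ref{s:tech}, and
Theorem \ref{t:arw} in \S\ref{s:arw}.

\section{Some estimates}\label{s:estimates}

\subsection{Covariances on surfaces without conjugate points}

\begin{theorem}[Corollary 1.1 and Lemma 2.1 in \cite{Kee}]\label{t:keeler}
Let $(\M,g)$ and $x_0$ be as in Theorem \ref{t:main}, and put
$F_j(x):=f_j(\exp_{x_0}(x/\lambda))$. For all multi-indices
$\alpha,\beta$, the following hold as $\lambda\to\infty$.
\begin{itemize}
\item[\rm(i)] If $r_\lambda=O(\sqrt{\lambda/\log\lambda})$, then
\[
\sup_{x,y\in B_{r_\lambda}}\bigg|\partial_x^\alpha\partial_y^\beta
\bigg(\frac{2\pi}{\lambda}\sum_{\lambda_j\in(\lambda,\lambda+1]}
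F_j(x)F_j(y)-J_0(|x-y|)\bigg)\bigg|=O\Big(\frac1{\log\lambda}\Big).
\]
\item[\rm(ii)] For some $\kappa>0$, uniformly on $\M$ and with
derivatives taken in local coordinates,
\[
\sum_{\lambda_j\in(\lambda,\lambda+\kappa/\log\lambda]}
|\partial^\alpha f_j|^2
=O\Big(\frac{\lambda^{1+2|\alpha|}}{\log\lambda}\Big).
\]
\end{itemize}
\end{theorem}

Part (ii) serves only to include the endpoint $\lambda_j=\lambda$ of the
window. Apply it with $\lambda-1/\lambda$ in place of $\lambda$. Since
each derivative of $F_j$ carries a factor $1/\lambda$, the
Cauchy--Schwarz inequality shows that terms with $\lambda_j=\lambda$ add
$O(1/\log\lambda)$ to the expression in (i). Hence the field
$u_\lambda:=\sqrt{2\pi d_\lambda/\lambda}\;\phi_\lambda^{x_0}$, which has
the same zeros as $\phi_\lambda^{x_0}$, satisfies
\begin{equation}\label{e:keeler}
\eta(u_\lambda;r_\lambda)=O(1/\log\lambda)
\qquad\text{under \eqref{e:range}.}
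\end{equation}

\subsection{Interpolation of Gaussian fields}

The next lemma is the usual interpolation bound, written for integral
functionals.

\begin{lemma}\label{l:interp}
Let $X,Y$ be independent, centred, continuous Gaussian fields on $B_r$
with values in $\R^N$, such that
\[
\big|\E[X_i(x)X_l(y)]-\E[Y_i(x)Y_l(y)]\big|\le\eta
\qquad\text{for all }i,l,x,y .
\]
Let $G\in C^2(\R^N)$ be such that $G,\nabla G,\nabla^2G$ have polynomial
growth, and set
\[
Z_t:=\sqrt t\,X+\sqrt{1-t}\,Y,\qquad
M_k:=\pi r^2\sup_{t\in[0,1],\,x\in B_r}\big\|(\nabla^kG)(Z_t(x))\big\|_2 .
\]
Then, for every $h\in C^2(\R)$ with $|h'(0)|\le1$ and $\sup|h''|\le1$,
\[
\bigg|\E\,h\Big(\int_{B_r}G(X(x))\,dx\Big)
-\E\,h\Big(\int_{B_r}G(Y(x))\,dx\Big)\bigg|
\le\frac{N\eta}2\Big(M_1^2+(1+M_0)M_2\Big).
\]
\end{lemma}

\section{Proof of Theorems \ref{t:main} and \ref{t:transfer}}\label{s:proof}

\subsection{Preparation}

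Write $\mathbf ju:=(u,\nabla u,\nabla^2u)$. This takes values in
$\R\times\R^2\times\R^{2\times2}=\R^7$, whose points we denote by
$z=(s,v,H)$. Put $w:=(s,v)\in\R^3$ and, for $w\ne0$,
\[
D(z):=\frac{\operatorname{tr}H}{|w|}
-\frac{s|v|^2+\langle v,Hv\rangle}{|w|^3},\qquad
W(z):=\frac{|z|}{|w|}.
\]
We have $D(z)=D_0(w)+\langle D_1(w),H\rangle$, where $D_0$ and $D_1$ are
smooth on $\R^3\setminus\{0\}$ and positively homogeneous of degrees $0$
and $-1$. Therefore
\begin{equation}\label{e:D}
|\nabla^kD(z)|\le c\,|w|^{-k}\,W(z),\qquad k=0,1,2 .
\end{equation}

In the next two lemmas, $u$ is a smooth field with $\eta(u;r)\le1/12$.
The covariance matrix of $(b(x),\nabla b(x))$ is
$\operatorname{diag}(1,\frac12,\frac12)$, so that, for $x\in B_r$,
\begin{equation}\label{e:nondeg}
\text{the covariance matrix of $(u(x),\nabla u(x))$ has its eigenvalues in }
[\tfrac14,\tfrac54].
\end{equation}
The first lemma is a version for the disc of the formula in
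\cite[\S2.4]{AP}, and uses the same vector field.

\begin{lemma}\label{l:formula}
Almost surely,
\[
\bigg|L(u;r)-\int_{B_r}\mathbf 1_{\{u(x)<0\}}\,D(\mathbf ju(x))\,dx\bigg|
\le2\pi r .
\]
\end{lemma}

\begin{proof}
By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, a random $C^1$ map
from an open subset of $\R^d$ to $\R^{d+1}$, with uniformly bounded
one-point densities, almost surely has no zero. By \eqref{e:nondeg}, this
applies to $(u,\nabla u)$ inside the disc, and to the pair formed by $u$
and its tangential derivative on the circle. Thus, almost surely,
$(u,\nabla u)$ does not vanish on $B_r$, and the nodal set is a smooth
curve transverse to $\partial B_r$. In particular $U:=B_r\cap\{u<0\}$ has
piecewise smooth boundary, and
\[
V:=\frac{\nabla u}{\sqrt{u^2+|\nabla u|^2}}
\]
is smooth on $B_r$. Differentiating gives
$\operatorname{div}V=D(\mathbf ju)$. Apply the divergence theorem in $U$.
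On the nodal set $V$ is the outer unit normal of $U$, so the flux through
it equals $L(u;r)$. The rest of $\partial U$ lies in $\partial B_r$, and
the flux through it has modulus at most $2\pi r$ because $|V|\le1$.
\end{proof}

\begin{lemma}\label{l:onepoint}
For $x\in B_r$ and $0<\eps\le1/2$,
\[
\|W(\mathbf ju(x))\|_2\le c,\qquad
\big\|W(\mathbf ju(x))\,\mathbf 1_{\{|u(x)|\le2\eps\}}\big\|_2
\le c\sqrt{\eps\log(1/\eps)} .
\]
\end{lemma}

\begin{proof}
Write $\mathbf ju(x)=(w,H)$. Gaussian regression gives $H=Aw+H'$, with
$A$ a deterministic linear map and $H'$ independent of $w$. Here
$\|H'\|_2\le\|H\|_2\le c$, and $|A|\le c$ by \eqref{e:nondeg}. Hence
$\E[W^2\mid w]\le c(1+|w|^2)/|w|^2$. Again by \eqref{e:nondeg}, the
density of $w$ is at most $c\,e^{-2|w|^2/5}$. So, for any interval $I$,
\[
\E\big[W^2\,\mathbf 1_{\{u(x)\in I\}}\big]
\le c\int_I\int_{\R^2}\frac{e^{-(s^2+|v|^2)/3}}{s^2+|v|^2}\,dv\,ds
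\le c\int_Ie^{-s^2/3}\log(2+s^{-2})\,ds .
\]
In the last step we split the inner integral at $|v|=1$ and used
$\int_{|v|\le1}(s^2+|v|^2)^{-1}dv=\pi\log(1+s^{-2})$. Now take $I=\R$ and
$I=[-2\eps,2\eps]$.
\end{proof}

\medskip

Fix a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to
$0$ on $[-1,\infty)$, and set
\[
D_\eps(z):=\theta(s/\eps)\,D(z),
\]
with the value $0$ whenever $s>-\eps$. On the support of $D_\eps$ we have
$|w|\ge|s|\ge\eps$. Hence $D_\eps$ is smooth on all of $\R^7$, and it has
at most linear growth, as do its derivatives. By \eqref{e:D} and the
Leibniz rule, for $w\neq0$,
\begin{align}
\big|\mathbf 1_{\{s<0\}}D-D_\eps\big|
&\le c\,W\,\mathbf 1_{\{|s|\le2\eps\}},\label{e:cut1}\\
|\nabla^kD_\eps|&\le c\,\eps^{-k}\,W,\qquad k=0,1,2.\label{e:cut2}
\end{align}

\subsection{The proof}

We first prove Theorem \ref{t:transfer}. Write $u=u_n$, $r=r_n$ and
$\eta=\eta(u;r)$, with $n$ so large that $r\ge3$ and $\eta\le1/12$. Take
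$b$ independent of $u$. Set
\[
\eps:=\frac1{r^2\sqrt{\log r}},\qquad
G:=\frac1{\sigma_r}\Big(D_\eps-\frac1{2\sqrt2}\Big),
\]
and, for $f\in\{u,b\}$,
\[
\Lambda(f):=\frac{L(f;r)-m_r}{\sigma_r},\qquad
\Lambda_\eps(f):=\int_{B_r}G(\mathbf jf(x))\,dx .
\]

\medskip

{\it Step 1: the cutoff is negligible.} Let $f\in\{u,b\}$. By Lemma
\ref{l:formula} and \eqref{e:cut1},
\[
\sigma_r\,|\Lambda(f)-\Lambda_\eps(f)|
\le2\pi r+c\int_{B_r}W(\mathbf jf(x))\,\mathbf 1_{\{|f(x)|\le2\eps\}}\,dx .
\]
Minkowski's inequality and Lemma \ref{l:onepoint} then give
\begin{equation}\label{e:step1}
\|\Lambda(f)-\Lambda_\eps(f)\|_2
\le c\,\frac{r+r^2\sqrt{\eps\log(1/\eps)}}{r\sqrt{\log r}}
\le\frac c{(\log r)^{1/4}}\longrightarrow0 .
\end{equation}

\medskip

{\it Step 2: interpolation.} We use Lemma \ref{l:interp} with
$X=\mathbf ju$ and $Y=\mathbf jb$. Then $Z_t=\mathbf ju^t$, where
$u^t:=\sqrt t\,u+\sqrt{1-t}\,b$. Since $\eta(u^t;r)=t\eta\le1/12$, Lemma
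\ref{l:onepoint} applies to $u^t$, and \eqref{e:cut2} yields
$M_k\le c\,\eps^{-k}r^2/\sigma_r$ for $k=0,1,2$. As $r^2/\sigma_r\ge1$,
we obtain
\begin{equation}\label{e:step2}
\big|\E\,h(\Lambda_\eps(u))-\E\,h(\Lambda_\eps(b))\big|
\le c\,\frac{\eta\,r^4}{\eps^2\sigma_r^2}\le c\,\eta\,r^6\longrightarrow0
\end{equation}
for $h$ as in Lemma \ref{l:interp}. After multiplying $h$ by a constant,
the left side tends to zero for every fixed $h\in C^2(\R)$ with bounded
second derivative.

\medskip

{\it Step 3: conclusion.} Say that a sequence of random variables has
property (N) if it converges in law to $\mathcal N(0,1)$, its mean tends
to $0$, and its second moment tends to $1$. This property is unaffected
by adding a sequence that tends to zero in $L^2$. By Theorem \ref{t:npr},
$\Lambda(b)$ has property (N), and by \eqref{e:step1} so does
$\Lambda_\eps(b)$. Apply \eqref{e:step2} to
\[
h(y)=y,\qquad y^2,\qquad\cos(\xi y),\qquad\sin(\xi y)\qquad(\xi\in\R).
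\]
With L\'evy's continuity theorem, this shows that $\Lambda_\eps(u)$ has
property (N). By \eqref{e:step1} again, so does $\Lambda(u)$. This proves
Theorem \ref{t:transfer}.

\medskip

Under the hypotheses of Theorem \ref{t:main}, \eqref{e:range} and
\eqref{e:keeler} give $r_\lambda^6\,\eta(u_\lambda;r_\lambda)\to0$. Thus
Theorem \ref{t:transfer} applies along every sequence $\lambda\to\infty$.
It shows that $L(\phi_\lambda^{x_0};r_\lambda)=L(u_\lambda;r_\lambda)$
has mean $m_{r_\lambda}+o(\sigma_{r_\lambda})\sim m_{r_\lambda}$ and
variance $(1+o(1))\sigma_{r_\lambda}^2$. By Slutsky's lemma, the
convergence in law persists when $m_{r_\lambda}$ and $\sigma_{r_\lambda}$
are replaced by the exact mean and standard deviation. This proves
Theorem \ref{t:main}.\qed

\section{Proof of Lemma \ref{l:interp}}\label{s:tech}

The method is classical; see for instance \cite[\S1.3]{Tal}. It suffices
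to prove the bound for Riemann sums with nodes $x_p\in B_r$ and weights
$\omega_p\ge0$, $\sum_p\omega_p=\pi r^2$. Indeed, $\sup|X|$ and $\sup|Y|$
have moments of all orders, while $G$ and $h$ have polynomial growth, so
dominated convergence applies as the mesh tends to zero.

We therefore regard $X$, $Y$ and $Z_t$ as finite vectors with coordinates
indexed by pairs $a=(p,i)$, and put
\[
\Sigma(z):=\sum_p\omega_p\,G(z_p),\qquad\Phi:=h\circ\Sigma .
\]
For $0<t<1$, Gaussian integration by parts (which holds for degenerate
vectors too) gives
\begin{align*}
\frac d{dt}\,\E\,\Phi(Z_t)
&=\frac12\sum_a\E\Big[\partial_a\Phi(Z_t)
\Big(\frac{X_a}{\sqrt t}-\frac{Y_a}{\sqrt{1-t}}\Big)\Big]\\
&=\frac12\sum_{a,a'}\big(\E[X_aX_{a'}]-\E[Y_aY_{a'}]\big)\,
\E\big[\partial_a\partial_{a'}\Phi(Z_t)\big].
\end{align*}
By the chain rule,
\[
\partial_{(p,i)}\partial_{(q,l)}\Phi
=h''(\Sigma)\,\omega_p\omega_q\,\partial_iG(z_p)\,\partial_lG(z_q)
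+\mathbf 1_{\{p=q\}}\,h'(\Sigma)\,\omega_p\,\partial_i\partial_lG(z_p).
\]
Since $|h''|\le1$ and $|h'(y)|\le1+|y|$, it follows that
\[
\sum_{a,a'}|\partial_a\partial_{a'}\Phi|
\le N\Big(\sum_p\omega_p|\nabla G(z_p)|\Big)^2
+N\,(1+|\Sigma|)\sum_p\omega_p|\nabla^2G(z_p)| .
\]
At $z=Z_t$, the inequalities of Minkowski and Cauchy--Schwarz bound the
expectation of the right side by $N(M_1^2+(1+M_0)M_2)$. Multiply by
$\eta/2$ and integrate over $t\in(0,1)$.\qed

\section{Proof of Theorem \ref{t:arw}}\label{s:arw}

Let $\delta_n:=\sup_I|\mu_n(I)-\mathcal H^1(I)/2\pi|$, where $I$ ranges
over arcs of the unit circle. By \cite{KK,EH}, one has
$\delta_n=O((\log n)^{-\rho})$ along a subset $S'$ of density one in $S$.
Put $u_n(x):=T_n(x/(2\pi\sqrt n))$ and $r_n:=2\pi R_n$. Then
\[
\E\big[\partial^\alpha u_n(x)\,\partial^\beta u_n(y)\big]
=\int(i\omega)^\alpha(-i\omega)^\beta
e^{i\langle\omega,x-y\rangle}\,\mu_n(d\omega),
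\]
and the same formula holds for $b$ with the uniform probability on the
circle in place of $\mu_n$. For $x,y\in B_{r_n}$ and
$|\alpha|,|\beta|\le2$, the integrand has total variation $O(r_n)$ on the
circle. Integration by parts gives $\eta(u_n;r_n)=O(r_n\delta_n)$, so
$r_n^6\,\eta(u_n;r_n)\to0$ along $S'$. For large $n$ we have
$\mathcal L_n(R_n)=L(u_n;r_n)/(2\pi\sqrt n)$ in law, and the result
follows from Theorem \ref{t:transfer}.\qed

\end{document}
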